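\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\rn}{\mathbb R^N}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathcal C}
\newcommand{\gm}{\gamma}
\newcommand{\Gm}{\Gamma}
\newcommand{\dl}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\capp}{\operatorname{cap}_p}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\essup}{\operatornamewithlimits{ess\,sup}}

\begin{document}
\title{The Wiener Exponent in Boundary Estimates for\\ Singular Sub-Critical Parabolic Equations}
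\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which power of the relative elliptic $p$-capacity controls bounded solutions to singular parabolic equations of $p$-laplacian type at a lateral boundary point of a cylinder. For monotone operators that are Lipschitz in $u$ and H\"older continuous in time, we prove a Wiener-type estimate with the optimal exponent $\frac1{p-1}$ for all $1<p<2$. Without regularity in time this estimate is false in the whole range $1<p\le\frac{2N}{N+1}$, even for a continuous coefficient arbitrarily close to $1$. Under the growth conditions alone, every exponent larger than $\frac1{p-1}$ is admissible at $p=\frac{2N}{N+1}$, whereas for smaller $p$ no exponent is admissible for all ellipticity constants.
\end{abstract}

\section{Introduction}
Fix $N\ge2$, an open set $E\subset\rn$ and $T>0$, and write $E_T=E\times(0,T]$ and $S_T=\partial E\times(0,T]$. Nothing is assumed about $\partial E$. We are concerned with bounded weak solutions to
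\begin{equation}\label{eq}
\left\{\begin{aligned}
&u_t-\dvg\A(x,t,u,Du)=0&&\text{in }E_T,\\
&u=g&&\text{on }S_T,
\end{aligned}\right.
\end{equation}
where $g\in L^p(0,T;W^{1,p}(E))\cap C(\overline{E_T})$ and $\A$ is a Carath\'eodory function such that
\begin{equation}\label{str}
\A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad|\A(x,t,u,\xi)|\le C_1|\xi|^{p-1},\qquad 1<p<2.
\end{equation}
The critical exponent is $p_*=\frac{2N}{N+1}$, and $1<p\le p_*$ is the \emph{sub-critical} range. In the first theorem, and only there, we also assume
\begin{gather}
\big(\A(x,t,u,\xi_1)-\A(x,t,u,\xi_2)\big)\cdot(\xi_1-\xi_2)\ge0,\label{mon}\\
|\A(x,t_1,u_1,\xi)-\A(x,t_2,u_2,\xi)|\le\Lambda\big(|u_1-u_2|+|t_1-t_2|^\sigma\big)(1+|\xi|^{p-1})\label{reg}
\end{gather}
for some $\Lambda>0$ and $\sigma\in(0,1]$. The dependence on $x$ is always merely measurable.

The \emph{data} are $\{p,N,C_o,C_1\}$. Unless otherwise stated, $\gm$ and $c$ are positive constants determined by the data, whose values may vary. We write $K_\rho(y)$ for the open cube with center $y$ and edge $2\rho$, and $B_\rho(y)$ for the open ball; the center is omitted if it is the origin. For $(x_o,t_o)\in S_T$ put
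\[
Q_\rho(\om)=K_\rho(x_o)\times(t_o-\om^{2-p}\rho^p,t_o],\qquad
\dl(\rho)=\frac{\capp(\overline K_\rho(x_o)\setminus E,K_{\frac32\rho}(x_o))}{\capp(\overline K_\rho(x_o),K_{\frac32\rho}(x_o))};
\]
the capacity is recalled in Appendix~\ref{S:cap}. Let $\om$ and $R$ be any numbers such that
\begin{equation}\label{omega}
0<R\le\min\{1,\om\},\qquad\om^{2-p}R^p<t_o,\qquad|u-g(x_o,t_o)|\le\om\ \text{ in }Q_R(\om)\cap E_T.
\end{equation}
It suffices to take $\om$ large and then $R$ small. The estimate under study is
\begin{equation}\label{est}
\essup_{Q_\rho(\om)\cap E_T}|u-g(x_o,t_o)|\le C\om\exp\Big\{-c\int_\rho^R[\dl(s)]^q\,\frac{ds}s\Big\}+\osc_{Q_R(\om)\cap S_T}g,\qquad0<\rho\le R.
\end{equation}
It is stronger the smaller $q$ is. For $p\le p_*$, Gianazza and Liao \cite{GL} proved an estimate of this type with some $q=q_o>\frac1{p-1}$, for operators that are monotone and Lipschitz in $u$. They suggested that the exponent $\frac1{p-1}$ might be attainable for the whole class \eqref{str}. The following three theorems settle this question.

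\begin{theorem}\label{T1}
Let $1<p<2$, assume \eqref{str}--\eqref{reg}, and let $u$ be a bounded weak solution to \eqref{eq}. Then \eqref{est} holds with
\[
q=\frac1{p-1}.
\]
The constant $c$ depends only on the data, and $C$ on the data, $\Lambda$, $\sigma$ and an upper bound for $\om$.
\end{theorem}

\begin{theorem}\label{T2}
Assume only \eqref{str}, and let $u$ be a bounded weak solution to \eqref{eq}. Then \eqref{est} holds
\begin{itemize}
\item[\rm(i)] with $q=\frac1{p-1}$, if $p_*<p<2$;
\item[\rm(ii)] with every $q>\frac1{p-1}$, if $p=p_*$;
\item[\rm(iii)] with some $q=q_o(p,N,C_o,C_1)$, if $1<p<p_*$.
\end{itemize}
The constants $c$ and $C$ depend only on the data and on $q$.
\end{theorem}

Letting first $\rho\to0$ and then $R\to0$ in \eqref{est} gives the following.

\begin{corollary}\label{Cor}
In the setting of either theorem, and with the corresponding $q$, suppose that $\int_0^1[\dl(s)]^q\frac{ds}s=\infty$. Then $u(x,t)\to g(x_o,t_o)$ as $(x,t)\to(x_o,t_o)$ in $E_T$ with $t\le t_o$.
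\end{corollary}

The loss in Theorem~\ref{T2}(ii)--(iii) is real. It already occurs for
\begin{equation}\label{model}
u_t-\dvg\big(a(x,t)|Du|^{p-2}Du\big)=0,
\end{equation}
which satisfies all the hypotheses of \cite{GL} when $a$ lies between two positive constants.

\begin{theorem}\label{T3}
In each of the cases below there exist a bounded domain $E$ with $x_o=0\in\partial E$, a coefficient $a$, a datum $g\in C_o^\infty(\rn)$ equal to $1$ near the origin, and a weak solution $0\le u\le1$ to \eqref{model} in $E\times(0,2]$ with initial and lateral values $g$, such that
\[
\int_0^1[\dl(s)]^q\,\frac{ds}s=\infty\qquad\text{and}\qquad\liminf_{E\ni x\to0}u(x,1)\le\frac12.
\]
\begin{itemize}
\item[\rm(i)] $1<p\le p_*$ and $q=\frac1{p-1}$. Here $a$ is continuous, and $|a-1|\le\eps$ for any prescribed $\eps>0$.
\item[\rm(ii)] $1<p<p_*$ and $q>\frac1{p-1}$ is arbitrary. Here $a$ lies between two positive constants depending only on $N$, $p$ and $q$.
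\end{itemize}
\end{theorem}

\begin{remark}
The exponent in Theorem~\ref{T1} cannot be lowered. Indeed, if $\int_0^1[\dl(s)]^{\frac1{p-1}}\frac{ds}s$ is finite, then by \cite{KM} some stationary solution for the $p$-laplacian fails to attain its continuous datum at $x_o$. By Theorem~\ref{T3}(i), H\"older continuity in time cannot be replaced by continuity.
\end{remark}

\subsection{Method of the Proof}
As in \cite{GZ,GLL,GL}, a truncation of $u$ produces a super-solution $0\le v\le1$ which equals $1$ outside $E$. The task is to bound $v$ from below by a power of $\dl$.

For Theorem~\ref{T1} no Harnack inequality is used. We compare $v$ with a stationary capacitary potential $W$ whose equation contains a linear absorption term. The absorption is too weak to alter the size $\dl^{\frac1{p-1}}$ of $W$, but strong enough to force $v$ essentially above $W$ within a fixed time. A logarithmic test function handles the dependence of $\A$ on $t$ and $u$.

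For Theorem~\ref{T2} we first observe that every solution also solves a \emph{monotone} equation with comparable structure constants. This reduces (i) and (iii) to known results. For (ii) we use that at $p=p_*$ mass is almost conserved, while the $L^2$ norm decays exponentially. Concentration can therefore be reduced by an arbitrarily large factor at the cost of a fixed fraction of the mass.

The mechanism behind Theorem~\ref{T3} is visible on the potential $(r/|x|)^\beta$ of a small ball, where $\beta=\frac{N-p}{p-1}$. Its intrinsic time scale at distance $s$ is a multiple of $s^{p-\beta(2-p)}$. This grows with $s$ only when $p>p_*$. If $p\le p_*$, the outer layers react at least as fast as the inner ones, and a suitably timed change in conductivity can almost cut off the flux at a prescribed instant. We do this simultaneously for a sequence of balls.

\subsection{Novelty and Significance}
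Elliptic estimates of the form \eqref{est} with $q=\frac1{p-1}$ go back to Maz'ya \cite{Ma} and Gariepy and Ziemer \cite{GZ}. For the prototype parabolic $p$-laplacian and every $p>1$, a lateral point is regular exactly when it is regular for the elliptic problem \cite{KL,BBGP}. That result is qualitative. For $p>p_*$, general operators were treated by Skrypnik \cite{Sk}, and quantitatively, with the optimal exponent, in \cite{GLL,GL2}. Avelin and Parviainen \cite{AP} have recently obtained a Wiener criterion for the prototype in arbitrary space-time domains, again for $p>p_*$. In the sub-critical range the best estimate known to us is that of \cite{GL}; see also the account in \cite{AP2}.

Theorem~\ref{T1} appears to be new for $p\le p_*$ even for the prototype. Theorem~\ref{T2} removes the monotonicity and Lipschitz hypotheses of \cite{GLL,GL}, and improves the exponent at $p=p_*$. Theorem~\ref{T3} disproves the expectation expressed in \cite{GL}. It also shows that, in contrast with the linear elliptic theorem of \cite{LSW}, the regularity of a boundary point depends on the coefficient. For given $N$ and $p$, the exponents $q\ge\frac1{p-1}$ for which \eqref{est} holds for all operators \eqref{str}, whatever $C_o$ and $C_1$, thus form the set
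\[
\big[\tfrac1{p-1},\infty\big)\ \text{ if }p_*<p<2,\qquad\big(\tfrac1{p-1},\infty\big)\ \text{ if }p=p_*,\qquad\emptyset\ \text{ if }1<p<p_*.
\]
We do not determine the best $q_o$ as a function of $C_1/C_o$ for $p<p_*$, the best gauge finer than a power for $p=p_*$, or the weakest modulus in time that can replace \eqref{reg}.

Preliminaries are gathered in \S~\ref{S:pre}. The three theorems are proved in \S~\ref{S:T1}, \S~\ref{S:T2} and \S~\ref{S:T3}. Statements from \cite{GLL,GL} are numbered as in the arXiv versions.

\section{Preliminaries}\label{S:pre}
\subsection{The Definition of Solutions}
A local weak super-solution in $\Om\times[t_1,t_2]$ is a function $v\in C([t_1,t_2];L^2_{\rm loc}(\Om))\cap L^p(t_1,t_2;W^{1,p}_{\rm loc}(\Om))$ for which $v_t-\dvg\A(x,t,v,Dv)\ge0$ in the sense of distributions. Sub-solutions and solutions are defined accordingly. A weak solution to \eqref{eq} is a local solution in $C([0,T];L^2(E))\cap L^p(0,T;W^{1,p}(E))$ with $(u-g)(\cdot,t)\in W^{1,p}_o(E)$ for a.e.\ $t$. Bounded solutions are locally continuous \cite[Chapter~IV]{DB}. Test functions involving the solution are justified by Steklov averages.

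Suppose that $\A=\A(x,t,\xi)$ satisfies \eqref{str}--\eqref{mon} and that $\Om$ is bounded. Then the Cauchy--Dirichlet problem with a bounded initial datum and a smooth time-independent lateral datum is solvable \cite[Chapter~2, \S~1]{Li}. Moreover, a sub-solution $w$ stays below a super-solution $v$ if it does so initially and $(w-v)_+\in L^p(t_1,t_2;W^{1,p}_o(\Om))$. This follows by testing with $(w-v)_+$.

\subsection{Super-solutions Across $S_T$}\label{S:v}
Assume \eqref{omega}, and let $k=g(x_o,t_o)+\osc_{Q_R(\om)\cap S_T}g$. Extend $u_k=(u-k)_+$ by zero, and $\A$ by $|\xi|^{p-2}\xi$, for $x\notin E$. By \cite[Lemma~2.2]{GL}, $u_k$ is a local sub-solution in $Q_R(\om)$ for the operator $\A(x,t,k+u_k,Du_k)$. Also, $\zeta u_k(\cdot,t)\in W^{1,p}_o(E)$ for a.e.\ $t$ and every non-negative $\zeta\in C^\infty_o(K_R(x_o))$. To see this, note that $(u-k')_+\le(u-g)_++(g-k')_+$ for $k'>k$, that $\zeta(g-k')_+$ has compact support in $E$, and let $k'\downarrow k$. Set
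\[
\mu(s)=\max\Big\{\essup_{Q_s(\om)}u_k,\ \sqrt{sR}\Big\}\le\om,\qquad0<s\le R.
\]
Let $\Gm\ge70$ be a constant to be chosen. For $0<\rho\le R/(2\Gm)$ and $t_1\in(t_o-\om^{2-p}\rho^p,t_o]$, write $\mu=\mu(2\Gm\rho)$ and
\begin{equation}\label{v}
v(x,t)=1-\mu^{-1}u_k(x_o+\rho x,\,t_1+\mu^{2-p}\rho^pt),\qquad(x,t)\in K_\Gm\times[-\Gm,0].
\end{equation}
The arguments of $u_k$ lie in $Q_{2\Gm\rho}(\om)$. Hence $0\le v\le1$, and $v$ is a super-solution for
\begin{equation}\label{Astar}
\A_*(x,t,v,\xi)=-\Big(\frac\rho\mu\Big)^{p-1}\A\Big(x_o+\rho x,\,t_1+\mu^{2-p}\rho^pt,\,k+\mu(1-v),\,-\frac\mu\rho\,\xi\Big),
\end{equation}
which satisfies \eqref{str} with constants determined by the data. Put
\[
F=\{x\in\overline K_1:x_o+\rho x\notin E\},\qquad\C=\capp(F,K_{3/2}),\qquad m=\C^{\frac1{p-1}}.
\]
Then $v(\cdot,t)=1$ quasi-everywhere on $F$ for a.e.\ $t$. The number $m\le\gm$ is a constant multiple of $[\dl(\rho)]^{\frac1{p-1}}$. In proving lower bounds for $v$ we may assume $m>0$.

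\begin{lemma}\label{L:iter}
Let $\Psi$ be measurable with values in $[0,\frac14]$. Suppose that every function \eqref{v} satisfies $v(\cdot,0)\ge\Psi(\rho)$ a.e.\ in $K_1$. Then, for $\rho\le R/(2\Gm)$,
\[
\essup_{Q_\rho(\om)\cap E_T}\big(u-g(x_o,t_o)\big)\le\om\exp\Big\{-\frac1{\log2\Gm}\int_\rho^{R/(2\Gm)}\Psi(s)\,\frac{ds}s\Big\}+\osc_{Q_R(\om)\cap S_T}g.
\]
\end{lemma}
\begin{proof}
Since $t_1$ is arbitrary and $(2\Gm)^{-1/2}\le\frac34$, we have $\mu(s)\le(1-\Psi(s))\mu(2\Gm s)$. Take logarithms and integrate. As $\mu(\cdot)$ is non-decreasing,
\[
\int_\rho^{R/(2\Gm)}\Psi\,\frac{ds}s\le\int_{R/(2\Gm)}^R\log\mu\,\frac{ds}s-\int_\rho^{2\Gm\rho}\log\mu\,\frac{ds}s\le\log(2\Gm)\,\log\frac\om{\mu(\rho)}.\qedhere
\]
\end{proof}
The function $-u$ solves a problem of the same kind. Therefore \eqref{est} follows once the lemma applies with a function $\Psi$ for which $\int_\rho^{R/(2\Gm)}\Psi\frac{ds}s\ge c\int_\rho^R\dl^q\frac{ds}s-C$.

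\subsection{An Auxiliary Monotone Operator}
For $p=2$ one can always write the flux as a measurable elliptic matrix applied to $Du$. The next statement is a nonlinear version of this familiar device.

\begin{proposition}\label{P:mon}
Let $\A$ satisfy \eqref{str}, and let $u$ and $Du$ be measurable. There is a Carath\'eodory function $\B(x,t,\xi)$ which satisfies \eqref{mon}, satisfies \eqref{str} with constants determined by the data, and is such that $\B(x,t,Du)=\A(x,t,u,Du)$ a.e.
\end{proposition}
\begin{proof}
Where $Du\ne0$, put $\mathbf n=Du/|Du|$ and $\mathbf b=|Du|^{1-p}\A(x,t,u,Du)-\frac12C_o\mathbf n$. Then $\mathbf b\cdot\mathbf n\ge\frac12C_o$ and $|\mathbf b|\le2C_1$. Define
\[
\B(x,t,\xi)=\tfrac12C_o|\xi|^{p-2}\xi+\frac{|\mathbf b\cdot\xi|^{p-2}(\mathbf b\cdot\xi)}{(\mathbf b\cdot\mathbf n)^{p-1}}\,\mathbf b,
\]
omitting the second term where $Du=0$. This is the gradient in $\xi$ of a convex function, so it is monotone. The other assertions follow by substitution.
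\end{proof}

\subsection{Known Lower Bounds on Super-solutions}
We need the expansion of positivity \cite[Chapter~4, Proposition~5.1]{DGV} in the following form. It is obtained by applying that result from each admissible initial time.

\begin{lemma}\label{L:exp}
For $\alpha\in(0,1]$ there is $\eta_\alpha>0$, depending only on the data and $\alpha$, with the following property. Let $v\ge0$ be a super-solution in $K_{16r}(y)\times[s_1,s_2]$ under \eqref{str}, and suppose that
\[
|[v(\cdot,t)\ge\kappa]\cap K_r(y)|\ge\alpha|K_r|\qquad\text{for all }t\in[s_1,s_2].
\]
Then $v(\cdot,t)\ge\eta_\alpha\kappa$ a.e.\ in $K_{2r}(y)$ for all $t\in[s_1+\kappa^{2-p}r^p,s_2]$.
\end{lemma}
We take $\eta_\alpha$ so small that $2^p\eta_\alpha^{2-p}\le\frac12$. The next lemma restates three known results for the function \eqref{v}. It is used only for Theorem~\ref{T2}.

\begin{lemma}\label{L:known}
Let $\A=\A(x,t,\xi)$ satisfy \eqref{str}--\eqref{mon}.
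\begin{itemize}
\item[\rm(a)] {\rm(\cite[Lemma~5.1]{GLL}, \cite[Lemma~2.3]{GL})} For all $t\in[1-\Gm,0]$ we have $\int_{K_2}v(x,t)\,dx\ge c\,m$.
\item[\rm(b)] {\rm(\cite[Proposition~3.1]{GLL})} Let $p>p_*$, and let $\bar v(s)$ be the mean of $v(\cdot,s)$ over $K_2$. There is $\bar c\in(0,1)$, depending only on the data, such that $v(\cdot,s+\bar c\,\bar v(s)^{2-p})\ge c\,\bar v(s)$ in $K_2$, for a.e.\ $s$ with $s+\bar c\,\bar v(s)^{2-p}\le0$.
\item[\rm(c)] {\rm(\cite[Lemma~3.1]{GL})} Let $p\le p_*$. Then $v(\cdot,0)\ge c[\dl(\rho)]^{q_o}$ in $K_2$, with $q_o$ depending only on the data.
\end{itemize}
\end{lemma}
In (a) and (c) the cited statements normalize by the exact supremum of $u_k$. They remain true for the larger number $\mu$, because $\dl\le1$.

\section{Proof of Theorem~\ref{T1}}\label{S:T1}
Let $\Om=K_{3/2}$ and $\eps=(\rho/R)^{\sigma/2}$. Since $\sqrt{\rho R}\le\mu\le\om$ and $R\le1$, we have $\rho/\mu\le\eps$ and $\rho^{p\sigma}\le\eps$. Thus the operator \eqref{Astar} is monotone, and for $t\in[-\Gm,0]$
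\begin{equation}\label{reg*}
|\A_*(x,t,v_1,\xi)-\A_*(x,0,v_2,\xi)|\le\Lambda_*(|v_1-v_2|+\eps)(\eps^{p-1}+|\xi|^{p-1}),
\end{equation}
where $\Lambda_*=\Lambda\Gm(1+\om)$. Write $\A_o(x,w,\xi)=\A_*(x,0,w,\xi)$. Fix $\chi=\min\{\frac N{N-p},\frac2p\}>1$, and note that $(p-1)\chi<1$.

\subsection{A Capacitary Potential with Absorption}
\begin{lemma}\label{L:W}
There are $c_o,c_1\in(0,1)$, depending only on the data, and $W\in W^{1,p}_o(\Om)$ with $0\le W\le1$, such that, with $\lambda=c_o\C^{1-\chi}$,
\begin{gather}
\int_\Om\big[\A_o(x,W,DW)\cdot D\psi+\lambda W\psi\big]dx=0\qquad\text{for all }\psi\in W^{1,p}_o(\Om\setminus F),\label{Weq}\\
\int_\Om(|DW|^p+W^2)\,dx\le\gm\,\C,\qquad|[W\ge3c_1m]|\ge2c_1.\label{West}
\end{gather}
\end{lemma}
\begin{proof}
Choose $\varphi\in C_o^\infty(\Om)$ with $0\le\varphi\le1$, $\varphi=1$ near $F$ and $\int|D\varphi|^p\le2\C$. Let $\mathcal K=\varphi+W^{1,p}_o(\Om\setminus F)$. Replace the undifferentiated $W$ in \eqref{Weq} by $\min\{W_+,1\}$. The resulting operator is bounded, coercive and pseudo-monotone, so there is a solution $W\in\mathcal K$ \cite[Chapter~2, \S~2]{Li}. Testing with $W_-$ and $(W-1)_+$ gives $0\le W\le1$, and \eqref{Weq} follows. Consequently
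\[
I=\int_\Om\big[\A_o(x,W,DW)\cdot D\psi+\lambda W\psi\big]dx
\]
has the same value for all $\psi\in\mathcal K$. Below, $\gm$ does not depend on $c_o\le1$.

Taking $\psi=W$ gives $I\ge C_o\int|DW|^p+\lambda\int W^2\ge C_o\C$. By Sobolev's inequality, $\int\varphi^2\le\int\varphi^{p\chi}\le\gm\C^\chi$. Hence $\psi=\varphi$ and Young's inequality give $I\le\frac12I+\gm\C$, so $I\le\gm\C$. Similarly $\int W^2\le\gm\C^\chi\le\gm\C$. This proves the first part of \eqref{West}.

We now use the classical level set estimates for potentials. Taking $\psi=\min\{W/\kappa,1\}$ for $0<\kappa\le1$, and applying Sobolev's inequality to $\min\{W,\kappa\}$, we get
\begin{equation}\label{level}
\int_{[W<\kappa]}|DW|^p\,dx\le\gm\kappa\,\C,\qquad|[W\ge\kappa]|\le\gm\Big(\frac m\kappa\Big)^{(p-1)\chi}.
\end{equation}
Both bounds are trivial for $\kappa>1$. Integrating the second over $(0,1)$ yields $\int W\le\gm\C^\chi$. Next let $\psi\in C_o^\infty(\Om)$ be a fixed cutoff equal to $1$ near $\overline K_1$. Then
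\[
C_o\C\le I\le\gm\int_\Om|DW|^{p-1}dx+\gm c_o\C,
\]
and we fix $c_o$ so that the last term is absorbed. Split the integral over the sets $[2^jm\le W<2^{j+1}m]$, $j\in\mathbb Z$. H\"older's inequality, \eqref{level} and the identity $(m\C)^{\frac{p-1}p}=\C$ give
\[
1\le\gm\sum_{j\in\mathbb Z}2^{j\frac{p-1}p}\,|[W\ge2^jm]|^{\frac1p}.
\]
We have $|[W\ge2^jm]|\le\gm\min\{1,2^{-j(p-1)\chi}\}$ and $\chi>1$. So the terms with $|j|>j_o$ contribute at most $\frac12$, for some $j_o$ depending only on the data. Hence $|[W\ge2^{-j_o}m]|\ge c$.
\end{proof}

\subsection{Comparison with the Potential}
Since $\lambda=c_om^{-(p-1)(\chi-1)}$ and $m\le\gm$, we can fix $\Gm\ge70$, in terms of the data only, so that
\begin{equation}\label{Gamma}
|\Om|\,e^{-\lambda\Gm/2}\le\tfrac18c_1^2m,\qquad(c_1m)^{2-p}(\tfrac32)^p\le\tfrac12\Gm
\end{equation}
for all possible values of $m$.

\begin{lemma}\label{L:comp}
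There is $C_*$, depending only on the data and $\Lambda_*$, such that
\[
m\ge C_*|\log\eps|^{-\frac1{2-p}}\quad\Longrightarrow\quad v(\cdot,0)\ge c\,m\ \text{ in }K_1.
\]
\end{lemma}
\begin{proof}
The function $\sqrt\eps\,|\log\eps|^{\frac1{2-p}}$ is bounded on $(0,1)$. Taking $C_*$ large, we may thus assume $\sqrt\eps\le c_1m$.

Let $z=W-v$. Since $0\le z_+\le\min\{W,1-v\}$, we have $z_+(\cdot,t)\in W^{1,p}_o(\Om\setminus F)$ for a.e.\ $t$. Let $H$ be Lipschitz, non-decreasing and zero on $(-\infty,0]$, and let $G(s)=\int_0^sH$. Use $H(z)$ as a test function both for $v$ and in \eqref{Weq}. For $-\Gm\le s_1<s_2\le0$ this gives
\begin{equation}\label{kato}
\begin{aligned}
\int_\Om G(z)\,dx\Big|_{s_1}^{s_2}&+\lambda\int_{s_1}^{s_2}\!\!\int_\Om WH(z)\,dxdt\\
&+\int_{s_1}^{s_2}\!\!\int_\Om H'(z)\big[\A_o(x,W,DW)-\A_*(x,t,v,Dv)\big]\cdot Dz\,dxdt\le0.
\end{aligned}
\end{equation}
First take $H(s)=s_+$. From \eqref{str}, Young's inequality and \eqref{West} we obtain
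\begin{equation}\label{energy}
\int_{-\Gm}^0\int_{[z(\cdot,t)>0]}|Dv|^p\,dxdt\le\gm\,\C.
\end{equation}
Next take $H(s)=\log(1+s_+/\eps)$. By monotonicity, we may replace $\A_o(x,W,DW)$ by $\A_o(x,W,Dv)$ in \eqref{kato}. By \eqref{reg*}, the last integrand is then at least
\[
-\Lambda_*(\eps^{p-1}+|Dv|^{p-1})|Dz|\,\mathbf 1_{[z>0]}.
\]
By \eqref{West}, \eqref{energy} and $\eps^p\le m^{p-1}=\C$, the integral of this quantity over $\Om\times(-\Gm,0)$ is at least $-\gm\Lambda_*\C$. Moreover, $WH(z)\ge z_+H(z)\ge G(z)$ and $G(z)\le H(1)$. Gronwall's lemma and \eqref{Gamma} now yield
\[
\int_\Om G(z(x,t))\,dx\le\tfrac18c_1^2mH(1)+\gm\Lambda_*m^{p-1}\qquad\text{for }t\in[-\tfrac12\Gm,0].
\]
Suppose that $|[z(\cdot,t)>2c_1m]|\ge c_1$ at one such time. Then the left-hand side is at least
\[
c_1^2mH(c_1m)\ge c_1^2m\log(1+\eps^{-1/2})\ge\tfrac12c_1^2mH(1).
\]
As $H(1)\ge|\log\eps|$, it follows that $m^{2-p}|\log\eps|\le\gm\Lambda_*$. This is impossible if $C_*$ is large. By \eqref{West}, we conclude that $|[v(\cdot,t)\ge c_1m]\cap\Om|\ge c_1$ for all $t\in[-\frac12\Gm,0]$. Lemma~\ref{L:exp} and \eqref{Gamma} finish the proof.
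\end{proof}

Thus Lemma~\ref{L:iter} applies with
\[
\Psi(s)=c\Big([\dl(s)]^{\frac1{p-1}}-C\big[\log(R/s)\big]^{-\frac1{2-p}}\Big)_+,
\]
where $C$ depends on the data, $\Lambda_*$ and $\sigma$. Since $\frac1{2-p}>1$, the subtracted term is integrable against $ds/s$ on $(0,R/(2\Gm))$, with a bound independent of $R$. Theorem~\ref{T1} follows.\qed

\section{Proof of Theorem~\ref{T2}}\label{S:T2}
By Proposition~\ref{P:mon} applied to $u$, we may assume that $\A$ is monotone and independent of $u$. The same is then true of $\A_*$.

\subsection{The Case $p\ne p_*$}
Part (iii) follows from Lemmas~\ref{L:known}(c) and \ref{L:iter}. For (i) we choose the initial time as in \cite[Lemma~3.1]{GL}. The continuous function $s+\bar c\,\bar v(s)^{2-p}$ is negative at $s=-1$ and positive at $s=0$. Let $s_*$ be its first zero in $(-1,0)$. Apply Lemma~\ref{L:known}(a)--(b) along a sequence $s\uparrow s_*$. By continuity in $L^2$, we get $v(\cdot,0)\ge c\,m$ in $K_2$, and Lemma~\ref{L:iter} applies.

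\subsection{Retention of Mass at $p=p_*$}
From now on in this section $p=p_*$. We use the identities
\[
N(2-p)=p,\qquad N(p-1)=N-p,\qquad\frac{Np}{N-p}=\frac p{p-1},\qquad\frac2{2-p}=N+1.
\]
By the first one, for all $M,r>0$ the change of variables
\begin{equation}\label{scal}
w\longmapsto M^{-1}r^Nw(y+rx,\,s+M^{2-p}t)
\end{equation}
preserves \eqref{str}--\eqref{mon}. Part (a) of the next lemma is Nash's argument \cite{Na}. Part (c) reflects the conservation of mass at $p_*$; retention estimates at the critical exponent also appear in \cite{Cr}.

\begin{lemma}\label{L:mass}
For every $S\ge1$ there is an integer $\Theta\ge6$, depending only on the data and $S$, with the following property. Let $f\ge0$ be bounded and vanish outside $K_1$, with $\int f=1$. Let $w$ be the solution in $K_\Theta\times[0,S]$ with initial datum $f$ and zero lateral values. Then, for $0\le t\le S$,
\[
{\rm(a)}\ \int w^2(x,t)\,dx\le e^{-c_2t}\!\int f^2dx,\qquad
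{\rm(b)}\ \int_{K_\Theta\setminus K_2}\!w^2(x,t)\,dx\le\gm S^{N+1},
\]
\[
{\rm(c)}\ \int w(x,t)\,dx\ge\frac12,
\]
where $c_2>0$ and $\gm$ depend only on the data.
\end{lemma}
\begin{proof}
We have $w\ge0$. Testing with $\min\{w/h,1\}$ and letting $h\to0$ gives $\int w(\cdot,t)\le1$. Hence
\[
\int w^2\le\Big(\int w\Big)^{2-p}\Big(\int w^{\frac p{p-1}}\Big)^{p-1}\le\gm\int|Dw|^p,
\]
and (a) follows on testing with $w$.

For $1\le s\le\Theta/2$, let $\zeta$ vanish in $K_s$ and equal $1$ outside $K_{2s}$, with $0\le\zeta\le1$ and $|D\zeta|\le\gm/s$. Put $Y(t)=\int w^2\zeta^{2N}$, and test with $w\zeta^{2N}$. Since $2N-p=Np$,
\[
Y'\le\gm s^{-p}\int_{K_{2s}}w^p\zeta^{Np}\le\gm s^{-p/2}Y^{p/2},\qquad Y(0)=0.
\]
Therefore
\begin{equation}\label{tail}
\int_{K_\Theta\setminus K_{2s}}w^2(x,t)\,dx\le\gm S^{N+1}s^{-N},
\end{equation}
which contains (b).

Take $\Theta=6^J$. The shells $\Sigma_s=K_{5s}\setminus K_{2s}$, $s=1,6,\dots,6^{J-1}$, are disjoint. So $\int_0^S\int_{\Sigma_s}w\le S/J$ for one of them. Interpolating with \eqref{tail} gives $\int_0^S\int_{\Sigma_s}w^p\le\gm(S)J^{p-2}s^{p-N}$. Since $f=0$ in $\Sigma_s$, the local energy estimate yields
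\[
\int_0^S\!\!\int_{K_{4s}\setminus K_{3s}}|Dw|^p\le\gm s^{-p}\int_0^S\!\!\int_{\Sigma_s}w^p\le\gm(S)J^{p-2}s^{-N}.
\]
Finally, test with a cutoff equal to $1$ in $K_{3s}$ and to $0$ outside $K_{4s}$. By H\"older's inequality,
\[
\int w(x,t)\,dx\ge1-\frac\gm s\int_0^S\!\!\int_{K_{4s}\setminus K_{3s}}|Dw|^{p-1}\ge1-\gm(S)J^{-\frac{(2-p)(p-1)}p},
\]
because the resulting power of $s$ is $-1+N(2-p)/p=0$. Now choose $J$ large.
\end{proof}

\subsection{The Case $p=p_*$ Concluded}
Fix $\eps>0$. By Lemma~\ref{L:iter}, it suffices to prove that
\begin{equation}\label{goal}
v(\cdot,0)\ge c(\eps)\,m^{1+\eps}\quad\text{in }K_1.
\end{equation}
Let $\vartheta=4^{-N-1}$, and let $\eta_1$ be the constant of Lemma~\ref{L:exp} for $\alpha=1$. Choose $S\ge2$ so large that
\[
A=\vartheta^2\exp\{c_2(1-\vartheta^{2-p})S\}\ge(\eta_1\vartheta)^{-1/\eps}.
\]
Let $\Theta$ correspond to $S$, and take $\Gm=S+70$.

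Call $f$ a \emph{packet} of mass $M$ in $K_r(y)$ at time $s$ if $0\le f\le v(\cdot,s)$, $f=0$ outside $K_r(y)$, and $\int f=M$. Its \emph{concentration} is
\[
\mathcal H(f)=r^NM^{-2}\int f^2dx\ge2^{-N}.
\]
Its \emph{evolution} is the solution in $K_{\Theta r}(y)\times[s,s+SM^{2-p}]$ for the operator $\A_*$, with initial datum $f$ and zero lateral values. The evolution lies below $v$ by comparison, and Lemma~\ref{L:mass} applies to it after the scaling \eqref{scal}. Set
\[
r_n=2^{-n}\Theta^{-2},\qquad M_n=\vartheta^nM_0,\qquad s_n=-SM_n^{2-p},\qquad M_0=c\,m\,(r_0/2)^N,
\]
where $c$ is the constant in Lemma~\ref{L:known}(a). Then $M_0\le1$. Subdividing $K_2$ and using that lemma, we find a packet $f_0$ of mass $M_0$ in some $K_{r_0}(y_0)\subset K_2$ at time $s_0$. As $f_0\le1$, we have $\mathcal H(f_0)\le\gm/m$.

Suppose that $f_n$ is a packet of mass $M_n$ in $K_{r_n}(y_n)$ at time $s_n$, and let $w$ be its evolution. By Lemma~\ref{L:mass}(c), $w(\cdot,s_{n+1})$ has mass at least $M_n/4$ either inside or outside $K_{2r_n}(y_n)$.

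\emph{First alternative: inside.} Split $K_{2r_n}(y_n)$ into $4^N$ congruent cubes. One of them, $K_{r_{n+1}}(y_{n+1})$, carries mass at least $M_{n+1}$. Restrict $w(\cdot,s_{n+1})$ to it and multiply by a number not exceeding $1$. This gives a packet $f_{n+1}$ of mass $M_{n+1}$ at time $s_{n+1}$. By Lemma~\ref{L:mass}(a), $\mathcal H(f_{n+1})\le A^{-1}\mathcal H(f_n)$.

\emph{Second alternative: outside.} In the same way we obtain a packet $f$ of mass $M_{n+1}$ in $K_{\Theta r_n}(y_n)$ at time $s_{n+1}$. By Lemma~\ref{L:mass}(b), $\mathcal H(f)\le\gm\vartheta^{-2}\Theta^NS^{N+1}$. Here we stop.

All the centers $y_n$ lie in $K_3$, so the evolutions are defined inside $K_4\times[-S,0]$. Since concentrations are at least $2^{-N}$, we stop at some $n$ with $A^n\le\gm/m$.

Let $w$ be the evolution of the final packet $f$. It is defined in $K_r(y_n)\times[s_{n+1},0]$, where $r=2^{-n}$. At all these times, by Lemma~\ref{L:mass}(a) and (c),
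\[
\int w\,dx\ge\tfrac12M_{n+1},\qquad\int w^2dx\le\gm(\eps)M_{n+1}^2r^{-N}.
\]
Put $\kappa=M_{n+1}/(4|K_r|)$. The set $[w\ge\kappa]$ carries mass at least $M_{n+1}/4$. Hence the Cauchy--Schwarz inequality gives $\alpha=\alpha(\eps)>0$ with
\[
|[v(\cdot,t)\ge\kappa]\cap K_r(y_n)|\ge\alpha|K_r|\qquad\text{for all }t\in[s_{n+1},0].
\]
Apply Lemma~\ref{L:exp} once with this $\alpha$, and then $n+1$ times with $\alpha=1$, doubling the radius each time. Each waiting time is at most half the previous one. Their sum is therefore at most $2\kappa^{2-p}r^p\le2M_{n+1}^{2-p}\le|s_{n+1}|$. In $K_4(y_n)\supset K_1$ we obtain
\[
v(\cdot,0)\ge\eta_\alpha\eta_1^{n+1}\kappa\ge c(\eps)(\eta_1\vartheta)^nm\ge c(\eps)A^{-n\eps}m\ge c(\eps)m^{1+\eps}.
\]
This is \eqref{goal}.\qed

\section{Proof of Theorem~\ref{T3}}\label{S:T3}
Let $1<p\le p_*$, so that $\beta=\frac{N-p}{p-1}\ge N$. For $0<s\le1$ define
\[
\ell(s)=1+\int_s^1r^{N-1-\beta}\,dr.
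\]
Since $s^{N-\beta}=1+(\beta-N)(\ell(s)-1)$,
\begin{equation}\label{ell}
\ell(s)\ge\log\frac1s,\qquad\ell(s)\ge\frac{s^{N-\beta}}\beta.
\end{equation}
The unboundedness of $\ell$ is what distinguishes the sub-critical range. Fix $b_o\ge1$. In this section $\gm$ and $c$ depend only on $N$, $p$ and $b_o$.

\subsection{A Radial Super-solution}
In the next lemma $s$ is the radius and $\tau$ is time running backward.

\begin{lemma}\label{L:block}
Let $L\ge1$ and $0<b\le b_o$, and put $\kappa=1+b(2-p)$ and $\alpha=b/\kappa$. There exist a smooth function $Z(s,\tau)$ and a continuous function $a(s,\tau)$ on $(0,1]\times[0,\infty)$, and constants $\bar a,c_b>0$, such that, with $h(\tau)=(1+\tau/\bar a)^\alpha$:
\begin{itemize}
\item[\rm(i)] $0\le h'\le L^{-1}h^{p-1-1/b}$;
\item[\rm(ii)] $a(1,\tau)=1$ and $|\log a|\le C_2b$, where $C_2=C_2(N,p,b_o,L)$;
\item[\rm(iii)] $Z(1,\tau)=0$, $Z_s<0$, $|Z_s(1,\tau)|\le\beta(1+2b_o)h$, and $Z+h\ge c_*s^{-\beta}\ell(s)^b$ with $c_*=2^{-\frac1{2-p}}$;
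\item[\rm(iv)] $as^{N-1}|Z_s|^{p-1}$ is $C^1$ in $s$, and $s^{1-N}\big(as^{N-1}|Z_s|^{p-1}\big)_s\ge Z_\tau+Lh'+c_b$.
\end{itemize}
\end{lemma}
\begin{proof}
We first work with $h=(1+\tau)^\alpha$, and rescale time at the end. Note that $\alpha<\frac1{2-p}$ and $\alpha-1=\alpha(p-1)-1/\kappa$. In particular $h'=\alpha h^{p-1-1/b}$.

Fix a smooth convex $\phi$ with $\phi(y)=1$ for $y\le1$ and $\phi(y)=y-1$ for $y\ge3$. For $z\ge1$ and $\tau\ge0$ put
\[
X=\tau\,\phi(z^\kappa/\tau),\qquad U=X^\alpha,
\]
with $X(z,0)=z^\kappa$. Then $X$ is smooth, and
\[
\max\{\tau,z^\kappa-\tau\}\le X\le z^\kappa+\tau,\qquad0\le X_z\le\kappa z^{\kappa-1},\qquad|X_\tau|\le1.
\]
In particular $z^\kappa\le2X$, and so
\begin{equation}\label{U}
U_\tau=\alpha U^{p-1}X^{-1/\kappa}X_\tau,\qquad0\le zU_z\le2bU,\qquad U_z\le2bUX^{-1/\kappa}.
\end{equation}
It follows that
\[
f:=U_\tau+\frac1{2\kappa}(U^{p-1})_z\le\alpha U^{p-1}X^{-1/\kappa}(X_\tau+1).
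\]
Where $z^\kappa\ge3\tau$ we have $X_\tau=-1$, hence $f\le0$. Where $z^\kappa<3\tau$ we have $\tau\le X\le2\tau$, hence $f\le\gm b\,\tau^{\alpha(p-1)-1/\kappa}$. Since $U\ge\tau^\alpha$ everywhere, the function
\[
\Phi_o(z,\tau)=\frac{U^{p-1}}{2\kappa}+\int_z^\infty f_+(z',\tau)\,dz'
\]
satisfies
\begin{equation}\label{Phi}
-\partial_z\Phi_o\ge U_\tau,\qquad\frac{U^{p-1}}{2\kappa}\le\Phi_o\le(1+\gm b)\frac{U^{p-1}}{2\kappa}.
\end{equation}

From now on $z=\ell(s)$. Write $U_1=U(1,\tau)$, so that $3^{-\alpha}h\le U_1\le h$ and $U_1\le U$. Set
\[
Z=s^{-\beta}U-U_1,\qquad J=s^{N-1}|Z_s|^{p-1}.
\]
We have $-s^{\beta+1}Z_s=\beta U+s^{N-\beta}U_z$. By \eqref{ell} and \eqref{U}, this lies between $\beta U$ and $\beta(1+2b)U$. Together with $U\ge2^{-\alpha}z^b$, this proves (iii). As $(\beta+1)(p-1)=N-1$, it also gives
\begin{equation}\label{J}
(\beta U)^{p-1}\le J\le(1+2b)(\beta U)^{p-1}.
\end{equation}
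For a large $D$, define
\[
\bar a=\frac{1+Db}{2\kappa\beta^{p-1}},\qquad d(\tau)=\bar aJ(1,\tau)-\Phi_o(1,\tau),\qquad\hat a=\frac{\Phi_o(\ell(s),\tau)+d(\tau)s^N}J.
\]
Then $\hat a(1,\tau)=\bar a$. By \eqref{Phi} and \eqref{J},
\[
(D-\gm)\,b\,\frac{U_1^{p-1}}{2\kappa}\le d\le\big[(1+Db)(1+2b)-1\big]\frac{U_1^{p-1}}{2\kappa}.
\]
Fix $D=D(N,p,b_o,L)$ so large that $Nd\ge(L+3)bh^{p-1}$ and $D\ge2L\beta^{p-1}$. The second condition gives $\alpha/\bar a\le1/L$. The preceding bounds imply
\[
\frac1{(1+Db)(1+2b)}\le\frac{\hat a}{\bar a}\le1+\gm b.
\]
Since $\ell'=-s^{N-1-\beta}$, \eqref{Phi} gives
\[
s^{1-N}(\hat aJ)_s\ge s^{-\beta}U_\tau+Nd=Z_\tau+U_1'+Nd\ge Z_\tau+Lh'+b.
\]
Here we used $|U_1'|\le2bh^{p-1}$, $h'\le bh^{p-1}$ and $h\ge1$. Finally, replace $\tau$ by $\tau/\bar a$, and take $a=\hat a/\bar a$ and $c_b=b/\bar a$.
\end{proof}

\subsection{An Auxiliary Problem}
To join radial pieces with different centers, let $\mathbf e=(3,0,\dots,0)$ and $\mathcal D=B_5\setminus(\overline B_1\cup\overline B_1(\mathbf e))$. For $M\ge1$, let $P\ge0$ solve
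\[
-\Delta_pP=1\ \text{ in }\mathcal D,\qquad P=0\ \text{ on }\partial B_5,\qquad P=M\ \text{ on }\partial B_1\cup\partial B_1(\mathbf e).
\]
The functions $P/M$ are uniformly bounded. By the global estimates of \cite{Lie}, they are bounded in some H\"older space $C^{1,\theta}(\overline{\mathcal D})$. As $M\to\infty$ they therefore converge in $C^1(\overline{\mathcal D})$ to the $p$-harmonic function with boundary values $0$ and $1$. By Hopf's lemma \cite{Va}, its normal derivative does not vanish on the two inner spheres. Hence we can fix $M$ so that, on each of these spheres, $P$ decreases away from the center with slope at least $\beta(1+2b_o)$. Put
\[
M'=5^{N+1}\max|DP|,\qquad\nu=\frac{1+b_op}{1+b_o(2-p)},\qquad c_\nu=\min\{1,\,N-1-(\nu+1)(p-1)\}.
\]
Then $M'\ge1$ and $1<\nu<\frac p{2-p}\le N$, so that $c_\nu>0$. Moreover,
\begin{equation}\label{nu}
\nu+\frac{\nu-1}{b_o}=\nu(p-1)+p,\qquad\nu>\frac{pb}{1+b(2-p)}\quad\text{for }0<b\le b_o.
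\end{equation}
We use Lemma~\ref{L:block} with $L=2(2M'+M+1+\max P)/c_\nu$.

\subsection{The Barrier}
Suppose we are given $b_j\in(0,b_o]$ and $r_j\in(0,\frac12]$, $j\ge1$, such that the numbers $\eps_j=2c_*^{-1}r_j^\beta\ell(r_j)^{-b_j}$ satisfy
\begin{equation}\label{small}
(M+1+2M')\sum_j\eps_j\le\frac12.
\end{equation}
Let $Z^{(j)},a^{(j)},h^{(j)}$ correspond to $b=b_j$. For radii $\rho_j$ to be chosen and $0\le t\le1$, put
\[
\tau_j=(1-t)\eps_j^{p-2}\rho_j^{-p},\qquad h_j(t)=\eps_jh^{(j)}(\tau_j)\ge\eps_j.
\]
A dot will denote $-\partial_t$. By Lemma~\ref{L:block}(i),
\begin{equation}\label{hdot}
0\le\dot h_j\le L^{-1}\rho_j^{-p}h_j^{p-1}(h_j/\eps_j)^{-1/b_o}.
\end{equation}
Define
\begin{gather*}
G_j(s,t)=\max\big\{h_j\rho_j^{-1},\ M'h_{j+1}\rho_{j+1}^\nu s^{-\nu-1},\ M'\eps_{j+1}\rho_{j+1}s^{-2}\big\},\\
\lambda_1=0,\qquad\lambda_{j+1}(t)=\lambda_j+Mh_j+\int_{5\rho_{j+1}}^{\rho_j}G_j\,ds,\\
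S_1=0,\qquad S_{j+1}=\essup_{0\le t\le1}\big(\dot\lambda_j+(M+1)\dot h_j\big).
\end{gather*}
The finite number $S_j$ involves only $\rho_1,\dots,\rho_{j-1}$. Choose the radii successively so small that $\rho_1\le\frac18$, $\rho_{j+1}\le\rho_j/10$, and
\begin{align}
&G_j(\rho_j,t)=h_j(t)/\rho_j\quad\text{for }0\le t\le1,\label{R1}\\
&h_j(t)\ge1\quad\text{for }0\le t\le1-2^{-j},\label{R2}\\
&S_j\le\tfrac12\min\{c_\nu,c_{b_j}\}\,\eps_j^{p-1}\rho_j^{-p}.\label{R3}
\end{align}
Condition \eqref{R1} is a restriction on $\rho_{j+1}$. It can be met because, by \eqref{nu}, $\rho_{j+1}^\nu\max_th_{j+1}\to0$ as $\rho_{j+1}\to0$.

Up to the origin and a family of spheres, $B_{5\rho_1}$ is the disjoint union of the sets
\[
\mathcal D_j=\rho_j\mathcal D,\qquad\mathcal B_j=B_{\rho_j}(\rho_j\mathbf e),\qquad\mathcal N_j=B_{\rho_j}\setminus\overline B_{5\rho_{j+1}}.
\]
Let $F_j=\overline B_{r_j\rho_j}(\rho_j\mathbf e)$ and $E=B_{5\rho_1}\setminus(\{0\}\cup\bigcup_jF_j)$. For $0\le t\le1$ define
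\[
V(x,t)=\begin{cases}
\lambda_j+h_jP(x/\rho_j)&\text{in }\mathcal D_j,\\[2pt]
\lambda_j+Mh_j+\eps_jZ^{(j)}(|x/\rho_j-\mathbf e|,\tau_j)&\text{in }\mathcal B_j\setminus\{\rho_j\mathbf e\},\\[2pt]
\lambda_j+Mh_j+\int_{|x|}^{\rho_j}G_j(s,t)\,ds&\text{in }\mathcal N_j.
\end{cases}
\]
The pieces agree on the separating spheres, so $V\ge0$ is locally Lipschitz in $E\times[0,1]$. Set $a(x,t)=a^{(j)}(\max\{|x/\rho_j-\mathbf e|,r_j\},\tau_j)$ in $\mathcal B_j$, and $a=1$ elsewhere. For $t>1$ let $a(x,t)=a(x,1)$.

\begin{lemma}\label{L:V}
The function $V$ is a local super-solution to \eqref{model} in $E\times[0,1]$.
\end{lemma}
\begin{proof}
The second entry of $G_j$ is at least the third exactly on the set
\[
\mathcal S_j=\big\{(s,t):(s/\rho_{j+1})^{\nu-1}\le h_{j+1}/\eps_{j+1}\big\}.
\]
The third entry does not depend on $t$, and $\mathcal S_j$ is stable under decreasing $s$. Therefore, almost everywhere,
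\begin{equation}\label{Gdot}
-\partial_t\int_s^{\rho_j}G_j\le\dot h_j+M'\dot h_{j+1}(\rho_{j+1}/s)^\nu\,\mathbf 1_{\mathcal S_j}(s,t).
\end{equation}
In particular $\dot\lambda_j\le S_j+M'\dot h_j$. We now check that $\dot V\le-\dvg(a|DV|^{p-2}DV)$ in each region.

In $\mathcal D_j$, by \eqref{hdot}, \eqref{R3} and the choice of $L$,
\[
\dot V\le S_j+(M'+\max P)\dot h_j\le h_j^{p-1}\rho_j^{-p}=-\Delta_pV.
\]
In $\mathcal B_j\setminus F_j$, by \eqref{R3} and Lemma~\ref{L:block}(iv),
\[
\dot V\le\eps_j^{p-1}\rho_j^{-p}\big[c_{b_j}+(M+M')(h^{(j)})'+Z^{(j)}_\tau\big]\le-\dvg(a|DV|^{p-2}DV).
\]
In $\mathcal N_j$, write $s=|x|$ and $y=s/\rho_{j+1}$. Each entry of $G_j$ is a multiple of a power of $s$ with exponent at least $-\nu-1$. Hence
\[
-\Delta_pV=s^{1-N}(s^{N-1}G_j^{p-1})_s\ge c_\nu\,G_j^{p-1}/s.
\]
Moreover, $G_j^{p-1}/s\ge h_j^{p-1}\rho_j^{-p}$. On $\mathcal S_j$, \eqref{hdot} and \eqref{nu} give
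\[
\dot h_{j+1}y^{-\nu}\le L^{-1}h_{j+1}^{p-1}\rho_{j+1}^{-p}\,y^{-\nu(p-1)-p}\le L^{-1}G_j^{p-1}/s.
\]
So \eqref{hdot}, \eqref{R3} and \eqref{Gdot} yield
\[
\dot V\le\Big(\frac{c_\nu}2+\frac{2M'+M+1}L\Big)\frac{G_j^{p-1}}s\le-\Delta_pV.
\]

It remains to consider the separating spheres. On each of them $a=1$, and $V(\cdot,t)$ is constant with non-positive outward derivative on both sides. The surface term in the weak formulation has the right sign if the slope outside is at least the slope inside. On $\partial\mathcal B_j$ this follows from Lemma~\ref{L:block}(iii) and the choice of $M$. On $\partial B_{\rho_j}$ it follows from \eqref{R1} and the choice of $M$. On $\partial B_{5\rho_{j+1}}$ it holds because $G_j(5\rho_{j+1},t)\ge h_{j+1}\rho_{j+1}^{-1}\max|DP|$.
\end{proof}

Take $g\in C_o^\infty(B_{\rho_1})$ with $0\le g\le1$ and $g=1$ near the origin. Let $u$ solve \eqref{model} in $E\times(0,2]$ with initial and lateral values $g$. Then $0\le u\le1$.

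By Lemma~\ref{L:block}(iii) and the definition of $\eps_j$, we have $V\ge2$ on $F_j$ away from its center. By \eqref{R2}, we have $V\ge1$ in $B_{\rho_j}$ for $t\le1-2^{-j}$. Thus, for every $t'<1$, the super-solution $\overline V=\min\{V,1\}$ is Lipschitz on $\overline E\times[0,t']$. It majorizes $g$ at $t=0$ and in a neighborhood of $\partial E\times[0,t']$. By comparison $u\le\overline V$ for $t<1$, and by interior continuity also for $t=1$.

At $t=1$ we have $h_j=\eps_j$ and $\int_{5\rho_{j+1}}^{\rho_j}G_j\,ds\le\eps_j+2M'\eps_{j+1}$. Hence, by \eqref{small},
\[
u(x,1)\le\lambda_j(1)\le\tfrac12\qquad\text{for }|x|=5\rho_j,\ j\ge2.
\]
On the other hand, for $s$ in the disjoint intervals $[4\rho_j,8\rho_j]$, the cube $K_s$ contains $F_j$. So $\dl(s)\ge c\,r_j^{N-p}$ there, and
\begin{equation}\label{div}
\int_0^1[\dl(s)]^q\,\frac{ds}s\ge c^q\log2\,\sum_jr_j^{(N-p)q}.
\end{equation}

\subsection{The Choice of Parameters}
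It remains to satisfy \eqref{small} while making the series in \eqref{div} diverge.

(i) Here $(N-p)q=\beta$. Take $b_o=1$. For each integer $n\ge n_o$, use \eqref{ell} to choose $\bar r_n\le\frac12$ with $\ell(\bar r_n)^{-1/n}\le2^{-n}$. Form the sequence $(b_j,r_j)$ by listing the pair $(1/n,\bar r_n)$ exactly $\lceil\bar r_n^{-\beta}\rceil$ times, for $n=n_o,n_o+1,\dots$. Each group contributes at least $1$ to $\sum r_j^\beta$, and at most $4c_*^{-1}2^{-n}$ to $\sum\eps_j$. For large $n_o$, \eqref{small} holds, and $|a-1|\le\eps$ by Lemma~\ref{L:block}(ii). The coefficient is continuous away from $x=0$, since it equals $1$ on each $\partial\mathcal B_j$. It is also continuous at $x=0$, since $b_j\to0$.

(ii) Now $\beta>N$. Choose $b_o\ge1$ with $\beta+b_o(\beta-N)\ge2(N-p)q$, and take $b_j=b_o$ for all $j$. Define $r_j$ by $r_j^{(N-p)q}=(j+j_o)^{-1}$. The series in \eqref{div} diverges. By \eqref{ell},
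\[
\eps_j\le\gm\,r_j^{\beta+b_o(\beta-N)}\le\gm\,(j+j_o)^{-2}.
\]
So $r_j\le\frac12$ and \eqref{small} hold for large $j_o$. Finally, $|\log a|\le C_2b_o$.\qed

\appendix
\section{Capacity}\label{S:cap}
For a compact subset $F$ of a bounded open set $\Om$,
\[
\capp(F,\Om)=\inf\Big\{\int_\Om|D\varphi|^p\,dx:\ \varphi\in C_o^\infty(\Om),\ \varphi\ge1\text{ on }F\Big\}.
\]
We have used the following standard facts; see \cite[Chapters~2 and~4]{HKM}. The infimum is unchanged if one requires $0\le\varphi\le1$ and $\varphi=1$ near $F$. A dilation by $\rho$ multiplies the capacity by $\rho^{N-p}$. If $p<N$ and $F$ contains a ball of radius $r$, then $\capp(F,\Om)\ge c\,r^{N-p}$. Finally, a function in $W^{1,p}_o(\Om)$ belongs to $W^{1,p}_o(\Om\setminus F)$ if and only if its quasi-continuous representative vanishes quasi-everywhere on $F$.

\end{document}
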